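\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\def\QQ{\mathbb{Q}}
\def\zero{\mathbf{0}}
\def\eps{\varepsilon}

\title{Straight polyomino tilings of rectangles beyond height $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express the generating function for weighted tilings of $m\times n$ rectangles by straight $k\times1$ tiles in terms of Hadamard products, for every height $m>k$. Formulas valid for all $k$ were previously known for $m\le 2k$. Ours involves matrices whose order is polynomial in $k$ when $m/k$ is bounded, and is a scalar identity when $m\le 2k$. For $2k<m<3k$ we eliminate the Hadamard products and obtain a quotient of two determinants with elementary entries. For $m=3k$ we obtain an explicit linear system of order $k^2-k+1$. The proofs use M\"obius inversion over families of disjoint vertical tiles and Lagrange inversion.
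\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Domino tilings of a rectangle are counted by the product formula of Kasteleyn \cite{Kas} and Temperley and Fisher \cite{TF}. No such formula is known for bars of length $k\ge3$. A tiling by $k\times 1$ bars exists exactly when $k$ divides a side of the rectangle \cite{Kla}, and for fixed height $m$ the transfer-matrix method shows that the generating function is rational. That method treats one pair $(m,k)$ at a time. Mathar \cite{Mat} used it for $k=3,4$ and $m\le8$, and Ghosh, Dhar and Jacobsen \cite{GDJ} and Rodrigues, Stilck and Dantas \cite{RSD} used it to estimate the entropy.

Formulas in which $k$ is a parameter have been found in two cases. Aggarwal and Ram \cite{AR} settled the range $m<2k$. For $m=2k$, Dhar and Rajesh \cite{DR} gave a closed expression for the unweighted series, and Aggarwal, Koley and Ram \cite{AKR} determined the weighted series, with explicit numerator and denominator, by evaluating a Hadamard square. The proof in \cite{AKR} depends on the fact that every tiling of height $2k$ has a fault line, which is no longer true at greater heights. We know of no formula for general $k$ at any height $m>2k$.

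Fix $k\ge2$. As in \cite{AKR}, a tiling with $v$ vertical and $h$ horizontal tiles has weight $a^vb^h$, and $t(m,n;k)$ is the total weight of the tilings of the rectangle with $m$ rows and $n$ columns. The following problem is posed there.

\begin{problem}
Find $F_{m,k}(x;a,b):=\sum_{n\ge0}t(m,n;k)x^n$.
\end{problem}

By homogeneity $F_{m,k}(x;a,b)=F_{m,k}(b^{m/k}x;a/b,1)$, so nothing is lost by taking $b=1$. Throughout, we write
\[
F=F_{m,k}(x;a,1),\qquad z=x^k,\qquad w=a^k,\qquad \eps=\frac{wz}{(1-z)^{k-1}},
\]
and $\chi(P)$ is $1$ if the statement $P$ holds and $0$ otherwise.

A \emph{slot} is a set of $k$ consecutive rows, and a \emph{frame} is a possibly empty set of pairwise disjoint slots. For a frame $\pi$ put
\[
\mu(\pi):=\prod_{s}\ \sum_{0\le j\le s/k}(-1)^j\binom{s-(k-1)j}{j},
\]
where $s$ runs over the lengths of the maximal intervals of rows not covered by $\pi$.

A \emph{profile} is a word $u_1\cdots u_m$ in the letters $0,\dots,k-1$, which we regard as residues modulo $k$. The zero profile is $\zero$. A word is \emph{admissible} if repeated deletion of $k$ consecutive equal letters can reduce it to a constant, possibly empty, word of length less than $k$. A \emph{junction} is an admissible profile containing $k+1$ consecutive zeros.

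Let $\sum_n g_nx^n=1/(1-ax-x^k)$, with $g_n=0$ for $n<0$. For letters $i$ and $j$ set
\begin{equation}\label{eq:gamma}
\gamma_n(i,0):=g_{n-i},\qquad \gamma_n(i,j):=g_{n-i-k+j}+\chi(n=i-j)\quad(j\ge1).
\end{equation}
For each frame $\pi$ we define a matrix $H_\pi$ indexed by junctions. Let $\pi_u$ be the set of slots $I\in\pi$ on which $u$ is constant, and let $u_I$ denote the constant. If $v$ is constant on every $I\in\pi_u$, put
\begin{equation}\label{eq:H}
H_\pi(u,v):=\sum_{n\ge0}x^n\prod_{I\in\pi_u}\gamma_n(u_I,v_I)\prod_{h\notin\bigcup\pi_u}\chi(v_h\equiv u_h-n \bmod k),
\end{equation}
and otherwise put $H_\pi(u,v):=0$. Apart from a congruence condition on $n$, this is a Hadamard (termwise) product of at most $m/k$ rational series with denominator $1-ax-x^k$. Our first result applies to every height.

\begin{theorem}\label{thm:all}
Let $m>k\ge2$. Then $F$ is the $(\zero,\zero)$ entry of the matrix
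\[
\Bigl(\sum_{\pi}\mu(\pi)\,H_\pi^{-1}\Bigr)^{-1},
\]
where $\pi$ runs over all frames. If $q=\lfloor m/k\rfloor$, the order of these matrices is at most $(2q-1)\binom{m-k}{q-1}k^{q-1}=O_q(k^{2q-2})$. If $m\le2k$, the order is $1$.
\end{theorem}

For $m\le 2k$ this gives the formula of \cite{AR} and the Hadamard-product formula underlying the main theorem of \cite{AKR}; see Example~\ref{ex:old}. In the next range of heights the Hadamard products can be removed. Let $y$ be a new variable and set
\begin{equation}\label{eq:ES}
\bar y:=1-\frac{z}{1-y},\qquad E:=\frac{w(1-\bar y)}{\bar y^{\,k-1}},\qquad U:=(k-1)\eps,\qquad S:=\frac{U}{\bar y-y-U}.
\end{equation}
We expand these as power series in $y$. Their coefficients are rational functions of $z$ and $w$.

\begin{theorem}\label{thm:det}
Let $m=2k+r$ with $1\le r\le k-1$. Then
\[
F=\frac{\det M}{\det\begin{pmatrix}\kappa&R\\ C&M\end{pmatrix}},\qquad \kappa=1-z-(r+1)wz-(k-1-r)\eps .
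\]
The square matrix $M$, the column $C$ and the row $R$ are indexed by the pairs $(p,i)$ with $0\le p\le r$ and $0\le i\le k-2$, and have entries
\begin{align*}
M_{(p,i),(p',j)}&=[y^i]\Bigl(\chi(p=p')\bigl(\bar y-(p+1)E-ES\bigr)y^j\\
&\qquad\qquad-\chi(p+p'=r)\,ES\,y^j-\chi(p+p'\ge r)\,E\,\bar y^{\,j}\Bigr),\\
C_{(p,i)}&=[y^i]\bigl(1-\bar y+(p+1)E+ES\bigr),\\
R_{(p,i)}&=w\bigl(z+\chi(i=k-2)\bigr).
\end{align*}
\end{theorem}

\begin{example}
For $k=2$, $r=1$ and $a=1$ we find $\det M=1-6z+z^2$, and recover the series for domino tilings of height $5$:
\[
F=\frac{(1-z)(1-6z+z^2)}{1-15z+32z^2-15z^3+z^4}=1+8z+95z^2+1183z^3+\cdots.
\]
For $r=1$, $a=1$ and arbitrary $k$, expansion to third order gives
\[
F=1+(k+6)z+(7k^2+25k+17)z^2+\frac{37k^4+404k^3+1679k^2+1660k+336}{12}\,z^3+\cdots.
\]
At $k=3$ the coefficients are $1,9,155,2861$. These agree with the series that Mathar \cite{Mat} obtained from a transfer matrix of order $273$ (OEIS A236578). In this case $M$ has order $4$.
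\end{example}

The main ingredient of Theorem~\ref{thm:det} is a functional equation. Given polynomials $\psi_p(y)$ of degree at most $k-2$, write
\begin{equation}\label{eq:Lambda}
\Lambda_{p,p'}:=E\bigl(\psi_p(y)+\psi_{p'}(\bar y)+F\bigr)+\chi(p+p'=r)\,ES\bigl(\psi_p(y)+\psi_{p'}(y)+F\bigr).
\end{equation}
We shall show that certain generating polynomials for partial tilings satisfy
\begin{equation}\label{eq:fe}
\psi_p(y)\equiv(1-\bar y)\bigl(\psi_p(y)+F\bigr)+\sum_{p'=r-p}^{r}\Lambda_{p,p'}\pmod{y^{k-1}}.
\end{equation}
The same equation, together with a single $k\times k$ matrix of threefold Hadamard products, settles the height $3k$. For $0\le i,j\le k-1$ let
\[
G_{ij}:=\sum_{n\ge0}\Bigl(\gamma_n(i,j)\,g_n^2+\chi(j\ge1)\,\gamma_n(i,0)\,\gamma_n(0,j)\,g_n\Bigr)x^n .
\]

\begin{theorem}\label{thm:3k}
Let $m=3k$ and $r=k$. Regard $F$ and the coefficients of $\psi_1,\dots,\psi_k$ as $k^2-k+1$ unknowns, and abbreviate
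\begin{align*}
\phi_j&:=a^{k-j}\,[y^{k-1-j}]\sum_{p=1}^{k-1}\Lambda_{k,p}\qquad(1\le j\le k-1),\\
\phi_0&:=1+a\phi_1+w\sum_{p=1}^{k-1}\bigl([y^{k-2}]\psi_p+z\psi_p(1)+zF\bigr).
\end{align*}
Consider the linear system consisting of \eqref{eq:fe} for $1\le p\le k-1$ and the equations
\begin{equation}\label{eq:3k}
F=\sum_{j=0}^{k-1}G_{0j}\phi_j,\qquad a^{k-i}\,[y^{k-1-i}]\psi_k=\sum_{j=0}^{k-1}G_{ij}\phi_j\quad(1\le i\le k-1).
\end{equation}
This system has a unique solution, and in that solution $F=F_{3k,k}(x;a,1)$.
\end{theorem}

\begin{example}
For $k=3$ and $a=1$, solving order by order gives
\[
F=1+x+x^2+19x^3+57x^4+121x^5+783x^6+\cdots.
\]
The coefficient of $x^n$ agrees, for $n\le6$, with the count for the transposed rectangle in \cite{Mat}.
\end{example}

These results stop short of a Kasteleyn-type product. For $m>3k$ we have only Theorem~\ref{thm:all}, whose matrices grow exponentially with $m$ when $k$ is fixed.

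Several ideas are borrowed. The use of Hadamard products for this problem comes from \cite{AKR}, and the series $\eps$ occurs in \cite{AR,AKR,DR}. The invariance of admissibility is the conservation law used for $k=3$ in \cite{GDJ}; compare the tiling invariants of Kenyon and Kenyon \cite{KK}. The inversion in Theorem~\ref{thm:all} is modelled on the formulas of Cartier and Foata \cite{CF} and Chiswell \cite{Chi}, in which the reciprocal of a series is a sum over commuting families.

Section~\ref{sec:profiles} encodes tilings as walks and bounds the number of junctions. Section~\ref{sec:hadamard} proves Theorem~\ref{thm:all}. Section~\ref{sec:two} derives the functional equation \eqref{eq:fe}, and Section~\ref{sec:final} deduces Theorems~\ref{thm:det} and~\ref{thm:3k} from it.

\section{Tilings as walks on profiles}\label{sec:profiles}

Cut a tiling along the vertical line after column $n$, and call this \emph{time} $n$. Let $u_h$ be the number of cells to the right of the line that belong to a tile crossing the line in row $h$. This defines a profile $u$. The vertical tiles in the next column form a frame $X$ on whose rows $u$ vanishes, and the next profile $v$ is given by
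\[
v_h=0\quad\text{if }h\in\textstyle\bigcup X,\qquad v_h\equiv u_h-1 \bmod k\quad\text{otherwise}.
\]
We call $(u,X)$ a \emph{step} from $u$ to $v$, say that it \emph{uses} the slots of $X$, and give it weight $xa^{|X|}$. Tilings with $n$ columns correspond bijectively to walks of $n$ steps from $\zero$ to $\zero$. Let $\Psi(u)$ be the total weight of all walks from $u$ to $\zero$, so that $F=\Psi(\zero)$.

\subsection{Admissible profiles and junctions}

\begin{lemma}\label{lem:adm}
Deleting any $k$ consecutive equal letters from an admissible word leaves an admissible word. Every step from an admissible profile leads to an admissible profile.
\end{lemma}
\begin{proof}
We use induction on the length. Let $u\to u'$ be the given deletion, and let $u\to u''$ be the first deletion in a successful reduction of $u$. If the two deleted intervals overlap, they lie in one constant run, and $u'=u''$. If not, performing both deletions gives a word that is admissible, by the induction hypothesis for $u''$. This word is obtained from $u'$ by a deletion, so $u'$ is admissible.

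Now let $(u,X)$ be a step to $v$, and delete the slots of $X$ from both $u$ and $v$. The first resulting word is admissible, and the second is obtained from it by subtracting $1$ from every letter. Hence the second is admissible, and so is $v$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $m>k$ and $q=\lfloor m/k\rfloor$. There are at most $(2q-1)\binom{m-k}{q-1}k^{q-1}$ junctions. If $m\le 2k$, the only junction is $\zero$.
\end{proposition}
\begin{proof}
Let $A$ be the set of admissible words of length $m-k$. By Lemma~\ref{lem:adm}, every junction is obtained from a word in $A$ by inserting $k$ zeros into a maximal run of zeros. If $m\le2k$, all words in $A$ are constant, which gives the last assertion.

A word in $A$ is reduced by $q-1$ deletions, each of which removes a set of $k$ of the original positions. These sets are determined by their minima. Indeed, a gap in one set would contain a set deleted earlier, with a larger minimum. So the set with the largest minimum is an interval, and we may remove it and repeat. Choosing the minima, a letter for each set, and a letter for the remainder, we get $|A|\le\binom{m-k}{q-1}k^q$.

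Undoing a deletion creates at most two new maximal runs, so each word in $A$ has at most $2q-1$ of them. Since $A$ is invariant under adding a constant to all letters, exactly a fraction $1/k$ of all these runs consist of zeros. The bound follows.
\end{proof}

\subsection{Phases and excursions}

Start the clock of a walk at time $0$, and divide the columns into \emph{periods} of length $k$. The \emph{phase} of row $h$ at time $n$ is $u_h+n\bmod k$. A slot can be used in column $n+1$ exactly when all its rows have phase $n$ at time $n$. Using it raises their phase by $1$, and all other phases stay the same. At the end of a period the word of phases is the profile.

An \emph{excursion} is a sequence of $k$ vertical tiles in one slot that carries its phase from $0$ round to $0$. Its $j$th tile lies in a column congruent to $j$. Thus an excursion begins in the first column of a period and is completed in the last column of a period. In between, we call the slot \emph{active}. If its phase is $k-i$, then $i$ tiles are \emph{pending}.

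The pending tiles of a slot are placed by choosing a weakly increasing sequence of periods. Put
\[
\beta_\ell(d):=\binom{\ell+d-1}{d}=[y^d]\,(1-y)^{-\ell}.
\]
If the next pending tile can still be placed in the current period, there are $\beta_\ell(d)$ ways to place the next $d$ pending tiles within $\ell$ periods, counting the current one. In $\beta_\ell(d-1)$ of these, the last tile lies in the $\ell$th period. We also note that
\begin{equation}\label{eq:beta}
\sum_{\ell\ge1}\beta_\ell(d)\,\zeta^\ell=\frac{\zeta}{(1-\zeta)^{d+1}}.
\end{equation}
In particular, the excursions in a given slot, with no other vertical tiles present, have total weight $w\sum_{\ell\ge1}\beta_\ell(k-2)z^\ell=\eps$.

\section{A Hadamard-product formula for every height}\label{sec:hadamard}

We first identify the entries of $H_\pi$.

\begin{lemma}\label{lem:H}
$H_\pi(u,v)$ is the total weight of the walks from $u$ to $v$ that use only slots of $\pi$.
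\end{lemma}
\begin{proof}
If $u$ is not constant on $I\in\pi$, the rows of $I$ never vanish simultaneously, so $I$ is never used. Thus every letter outside $\bigcup\pi_u$ decreases by $1$ at each step, while the slots of $\pi_u$ stay constant and evolve independently.

Consider one such slot, with initial value $i$. It first has value $0$ after $i$ steps. From $0$ it returns to $0$ either in one step, with a factor $a$, or in $k$ steps, with a factor $1$. So it has value $0$ at time $n$ with total factor $g_{n-i}$. It has value $j\ge1$ at time $n$ either because $n=i-j$, or because it had value $0$ at time $n-(k-j)$ and has not been used since. This gives \eqref{eq:gamma}, and hence \eqref{eq:H}.
\end{proof}

A nonempty walk from a junction to a junction is \emph{prime} if none of its intermediate profiles is a junction. The next lemma takes the place of the fault-line argument of \cite{AKR}.

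\begin{lemma}\label{lem:prime}
The set of slots used by a prime walk is a frame.
\end{lemma}
\begin{proof}
Suppose not. Choose distinct overlapping slots $I$ and $J$, used in columns $i\le j$ respectively, with $j-i$ minimal. The slots used in one column are disjoint, so $i<j$. No slot meeting $I$ is used strictly between columns $i$ and $j$. Indeed, if that slot were $I$ it would form a closer pair with $J$, and otherwise it would form a closer pair with $I$.

Hence the profile at time $j-1$ is constant on $I$. It vanishes on $J$, so it vanishes on $I\cup J$, an interval of at least $k+1$ rows. By Lemma~\ref{lem:adm} it is admissible. It is therefore an intermediate junction, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For a frame $\sigma$, let $K_\sigma(u,v)$ be the total weight of the prime walks from $u$ to $v$ whose set of used slots is exactly $\sigma$. These matrices vanish at $x=0$. Let $\mathrm{Id}$ be the identity matrix. Every walk between junctions factors uniquely into prime walks. By Lemmas~\ref{lem:H} and~\ref{lem:prime},
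\begin{equation}\label{eq:K}
H_\pi^{-1}=\mathrm{Id}-\sum_{\sigma\subseteq\pi}K_\sigma,\qquad
F=\Bigl(\mathrm{Id}-\sum_{\sigma}K_\sigma\Bigr)^{-1}(\zero,\zero).
\end{equation}
An interval of $s$ rows contains $\binom{s-(k-1)j}{j}$ frames with $j$ slots. Therefore $\mu(\pi)=\sum_{\rho\supseteq\pi}(-1)^{|\rho|-|\pi|}$, the sum being over frames $\rho$. Every subset of a frame is a frame, so for each frame $\sigma$ we have
\[
\sum_{\pi\supseteq\sigma}\mu(\pi)=\sum_{\rho\supseteq\sigma}\ \sum_{\sigma\subseteq\pi\subseteq\rho}(-1)^{|\rho|-|\pi|}=1.
\]
Multiplying the first identity in \eqref{eq:K} by $\mu(\pi)$ and summing gives
\[
\sum_\pi\mu(\pi)H_\pi^{-1}=\mathrm{Id}-\sum_\sigma K_\sigma .
\]
The formula follows from the second identity in \eqref{eq:K}. The statements about the order are Proposition~\ref{prop:count}.
\end{proof}

\begin{example}\label{ex:old}
Let $k<m\le2k$, so that each $H_\pi$ is a scalar. We have $H_\emptyset^{-1}=1-z$. A prime walk confined to one slot $I$ is an empty period or an excursion, so $H_{\{I\}}^{-1}=1-z-\eps$.

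If $m<2k$, then $\mu(\emptyset)=k-m$ and $\mu(\{I\})=1$ for all $m-k+1$ slots. Hence $1/F=1-z-(m-k+1)\eps$, as in \cite{AR}.

If $m=2k$, then $\mu(\emptyset)=1-k$. The two outer slots have $\mu=0$ individually and $\mu=1$ as a pair, and each of the other $k-1$ slots has $\mu=1$. Hence
\[
\frac1F=\Bigl(\sum_{n\ge0}g_n^2x^n\Bigr)^{-1}-(k-1)\eps .
\]
Inserting the evaluation of the Hadamard square from \cite{AKR} gives the main theorem of that paper.
\end{example}

\section{Tilings with two active slots}\label{sec:two}

In this section $m=2k+r$ with $1\le r\le k$. Write $I_s=\{s+1,\dots,s+k\}$. For $0\le p\le r$, we call $I_{r-p}$ the \emph{lower slot} and $I_{k+p}$ the \emph{upper slot} with \emph{label} $p$. Reflection in the horizontal axis of the rectangle interchanges these two slots. The lower slot with label $p$ and the upper slot with label $p'$ are disjoint exactly when $p+p'\ge r$, and they are adjacent exactly when $p+p'=r$.

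Let $u^{p,i}$ be the profile that equals $k-i$ on the lower slot with label $p$ and vanishes elsewhere. Define
\begin{equation}\label{eq:psi}
\psi_p(y):=\sum_{i=1}^{k-1}a^{-i}\,\Psi(u^{p,i})\,y^{i-1}.
\end{equation}
By reflection, the upper slot gives the same polynomial. All series below have coefficients in $\QQ(a)[[x]]$.

\subsection{Meetings and detours}

Call a pair of labels $(p,p')$ \emph{proper} if $p+p'\ge r$ and, when $r=k$, at least one of $p,p'$ lies in $\{1,\dots,k-1\}$. Fix a proper pair, with lower slot $I$ and upper slot $I'$. The rows outside $I\cup I'$ form three intervals, of lengths $r-p$, $p+p'-r$ and $r-p'$. Each of these lengths is less than $k$.

If $I$ and $I'$ are adjacent, a \emph{meeting} is a time $n\not\equiv0\pmod k$ at which both have phase $n$. The $k-1$ slots inside $I\cup I'$ other than $I$ and $I'$ are then called \emph{inner}.

\begin{lemma}\label{lem:detour}
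Suppose $I$ and $I'$ are active and all other rows have phase $0$. The next column can use no slots other than $I$ and $I'$, except that at a meeting it may use one inner slot instead. In that case only this inner slot is used until it has received $k$ tiles, at which point the walk is again at a meeting with the same phases. We call such a stretch a \emph{detour}. The detours from a given meeting have total weight $U$.
\end{lemma}
\begin{proof}
A slot can be used only if its phase is constant. No slot consists of rows of phase $0$. A slot of constant nonzero phase lies in $I\cup I'$, so it is $I$, $I'$, or an inner slot in the case of adjacent slots with equal phases. An inner slot meets all the other candidates. This proves the first assertion.

Suppose an inner slot is used at a meeting with phase $c\ne0$. On each side of it there are between $1$ and $k-1$ rows of phase $c$, followed by fewer than $k$ rows of phase $0$. Until its phase returns to $c$, it is therefore the only slot of constant phase. After shifting the clock by $c$, its $k$ tiles form an excursion. Each of the $k-1$ inner slots thus contributes $\eps$.
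\end{proof}

\subsection{A Lagrange inversion}

Walks that begin or end at a meeting will be counted by the series
\[
B_e(\xi):=\sum_{n,d\ge0}\beta_{n+1}(d)\,\beta_{n+1}(d+e)\,z^n\xi^d\qquad(e\ge0).
\]

\begin{lemma}\label{lem:lagrange}
If $d,e,e'\ge0$ and $d+e+e'=k-2$, then
\[
wz\,[\xi^d]\,\frac{U\,B_eB_{e'}}{1-UB_0}=[y^d]\,ES .
\]
\end{lemma}
\begin{proof}
The series $y\bar y$ has constant term $0$ and invertible linear coefficient $1-z$. Let $\eta=\eta(\xi)$ be its compositional inverse, and put $\bar\eta=1-z/(1-\eta)$. The derivative of $y\bar y$ is $(\bar y-y)/(1-y)$. Substituting $\xi=y\bar y$ in a formal residue gives, for every power series $f$,
\begin{equation}\label{eq:lag}
[\xi^d]\,f(\eta)=[y^d]\,\frac{(\bar y-y)\,f(y)}{(1-y)\,\bar y^{\,d+1}} .
\end{equation}
In particular, for all $d,e\ge0$,
\[
[\xi^d]\,\frac{1}{\bar\eta^{\,e}(\bar\eta-\eta)}
=[y^d]\,\frac{1}{(1-y)\,\bar y^{\,d+e+1}}
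=\sum_{n\ge0}\binom{n+d+e}{n}\binom{n+d}{d}z^n .
\]
Hence $B_e=\bar\eta^{\,-e}(\bar\eta-\eta)^{-1}$, and
\[
\frac{U\,B_eB_{e'}}{1-UB_0}=\frac{U}{\bar\eta^{\,e+e'}(\bar\eta-\eta)(\bar\eta-\eta-U)} .
\]
Apply \eqref{eq:lag} once more. Since $d+e+e'+1=k-1$, the left side of the claimed identity equals
\[
[y^d]\,\frac{wz}{(1-y)\,\bar y^{\,k-1}}\cdot\frac{U}{\bar y-y-U}=[y^d]\,ES.\qedhere
\]
\end{proof}

\subsection{The functional equation}

\begin{proposition}\label{prop:pair}
Let $(p,p')$ be proper and let $1\le i\le k-1$. The walks from $u^{p,i}$ to $\zero$ whose first column uses the upper slot with label $p'$ have total weight $a^i\,[y^{i-1}]\Lambda_{p,p'}$.
\end{proposition}
\begin{proof}
The first column uses no other slot. After it, $I$ and $I'$ are active, with $i$ and $k-1$ pending tiles. Follow the walk to the end of the first period in which one of these two excursions is completed, and call this the \emph{stop}. By Lemma~\ref{lem:detour} the word of phases is not constant before the stop, so the walk cannot end earlier. At the stop the profile is $\zero$, or $u^{p,i'}$, or the reflection of $u^{p',i'}$, where $i'$ is the number of tiles still pending.

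Up to the stop we charge $z$ for each period, $w$ for the new excursion and for each detour, and nothing for placing pending tiles. Together with the factor $a^i$ in the statement and the factors $a^{-i'}$ in \eqref{eq:psi}, this gives the correct weight.

Suppose that at some time $I$ and $I'$ have $j$ and $j'$ pending tiles, and that the next tile of each can still be placed in the current period. Consider the continuations with no detour before the stop. In them the two slots evolve independently until the stop. Charging for the current period as well, their total weight is
\begin{equation}\label{eq:Gamma}
\Gamma(j,j')=\sum_{\ell\ge1}z^\ell\Bigl(\beta_\ell(j'-1)\,[y^{j-1}]\frac{\psi_p(y)+F}{(1-y)^\ell}+\beta_\ell(j-1)\,[y^{j'-1}]\frac{\psi_{p'}(y)}{(1-y)^\ell}\Bigr).
\end{equation}
Here $\ell$ is the period of the stop. The terms with $\psi_p$, $F$ and $\psi_{p'}$ correspond to the completion of $I'$ alone, of both slots, and of $I$ alone.

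\emph{Walks with no detour before the stop.} These contribute $w\Gamma(i,k-1)$. Take $\zeta=z/(1-y)=1-\bar y$ in \eqref{eq:beta}. For $0\le h\le k-2$ this gives
\[
w\sum_{\ell\ge1}\beta_\ell(k-2-h)\,\zeta^\ell=E\,\bar y^{\,h}.
\]
Use this identity with $h=0$ in the first term of \eqref{eq:Gamma}. In the second term, write $\beta_\ell(i-1)z^\ell=[y^{i-1}]\zeta^\ell$ and use the identity for each monomial $y^h$ of $\psi_{p'}$. We obtain
\begin{equation}\label{eq:nodetour}
w\Gamma(i,k-1)=[y^{i-1}]\,E\bigl(\psi_p(y)+F+\psi_{p'}(\bar y)\bigr).
\end{equation}

\emph{Walks with a detour before the stop.} These exist only if $p+p'=r$. Cut the walk at the start of the first detour and at the end of the last detour before the stop. This gives three pieces.

The first piece ends at a meeting, say at time $nk+c$ with $c=k-i+d_1\le k-1$. Within $n+1$ periods, $I$ has placed $d_1$ pending tiles and $I'$ has placed $c-1=d_1+k-1-i$. With $z$ marking full periods, this piece contributes $w\,[\xi^{d_1}]B_{k-1-i}$.

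The second piece runs from that meeting to one with phase $c+d_2\le k-1$. A walk without detours between two meetings, in which the phase advances by $d$ and the time by $nk+d$, can be chosen in $\beta_{n+1}(d)^2$ ways. Such walks, including the empty one, are therefore counted by $B_0$. The second piece consists of one or more detours separated by such walks, so it contributes $[\xi^{d_2}]\,U/(1-UB_0)$.

At the start of the third piece each slot has $j=i-d_1-d_2\ge1$ pending tiles. The $c+d_2$ columns not yet charged are the elapsed part of the current period, so this piece contributes $\Gamma(j,j)$. Write $\psi_p(y)+\psi_{p'}(y)+F=\sum_{h=0}^{k-2}\Phi_hy^h$. Then \eqref{eq:Gamma} gives
\[
\Gamma(j,j)=z\sum_h\Phi_h\,[\xi^{j-1-h}]\,B_h .
\]
Multiply the three contributions and sum over $d_1$ and $d_2$. By Lemma~\ref{lem:lagrange}, the result is
\begin{align*}
wz\sum_{h\le i-1}\Phi_h\,[\xi^{i-1-h}]\,\frac{U\,B_{k-1-i}B_h}{1-UB_0}
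&=\sum_{h\le i-1}\Phi_h\,[y^{i-1-h}]\,ES\\
&=[y^{i-1}]\,ES\bigl(\psi_p(y)+\psi_{p'}(y)+F\bigr).
\end{align*}
Adding this to \eqref{eq:nodetour} gives $[y^{i-1}]\Lambda_{p,p'}$.
\end{proof}

\begin{corollary}\label{cor:fe}
Let $0\le p\le r$ if $r<k$, and let $1\le p\le k-1$ if $r=k$. The walks from $u^{p,i}$ to $\zero$ whose first column contains no vertical tile have total weight
\begin{equation}\label{eq:idle}
a^i\,[y^{i-1}]\,(1-\bar y)\bigl(\psi_p(y)+F\bigr).
\end{equation}
Moreover, the polynomials \eqref{eq:psi} satisfy \eqref{eq:fe} for this $p$.
\end{corollary}
\begin{proof}
Let $I$ be the lower slot with label $p$. Fewer than $k$ rows lie below $I$. So the only other slots of constant phase are the upper slots with labels $p'\ge r-p$, and all these pairs $(p,p')$ are proper. These upper slots have phase $0$ and can be started only in the first column of a period.

If none of them is used in column $1$, then only $I$ is used in the first period. It receives $d$ tiles for some $0\le d\le i$, in exactly one way for each $d$. The total weight is $a^iz\bigl(F+\sum_{d<i}[y^{i-1-d}]\psi_p\bigr)$, which equals \eqref{eq:idle}. The remaining walks are counted by Proposition~\ref{prop:pair}. Adding the contributions and dividing by $a^i$ gives the coefficient of $y^{i-1}$ in \eqref{eq:fe}.
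\end{proof}

\section{Final determinant calculation and the height $3k$}\label{sec:final}

It remains to count the walks that start at $\zero$. We use the following observation.

\begin{lemma}\label{lem:start}
The walks from $\zero$ to $\zero$ whose first column uses the lower slot with label $p$ correspond bijectively to the walks from $u^{p,k-1}$ to $\zero$. The correspondence removes that one tile and divides the weight by $a$. Consequently, for $p$ as in Corollary~\ref{cor:fe}:
\begin{enumerate}
\item the walks whose first column uses the lower slot with label $p$, alone or not, have total weight $w\,[y^{k-2}]\psi_p$;
\item the walks whose first column uses only the upper slot with label $p$ have total weight $wz\bigl(\psi_p(1)+F\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $u^{p,k-1}$ the slot has phase $1$, so it cannot be used in column $1$. In the two situations the choices for the rest of that column are the same, and they lead to the same profile at time $1$. This gives the bijection. Part (1) now follows from \eqref{eq:psi}. Part (2) follows by reflection from \eqref{eq:idle} with $i=k-1$.
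\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $r<k$, and classify the nonempty walks from $\zero$ to $\zero$ by their first column. If it contains no vertical tile, then neither does the first period, and these walks contribute $zF$. Each of the $k-1-r$ slots $I_s$ with $r<s<k$ meets every other slot. If such a slot is used, its excursion is completed before any other slot can be used, so it contributes $\eps F$. In all other cases the first column uses a lower slot, or else a single upper slot, and Lemma~\ref{lem:start} applies. Hence
\[
F=1+zF+(k-1-r)\eps F+w\sum_{p=0}^{r}\bigl([y^{k-2}]\psi_p+z\psi_p(1)+zF\bigr).
\]
Let $\boldsymbol\psi$ be the column vector with entries $[y^i]\psi_p$. The last equation reads $\kappa F-R\boldsymbol\psi=1$. By Corollary~\ref{cor:fe}, the congruences \eqref{eq:fe} hold for $0\le p\le r$, and their coefficients give $M\boldsymbol\psi=CF$. Thus
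\[
\begin{pmatrix}\kappa&R\\ C&M\end{pmatrix}\begin{pmatrix}F\\-\boldsymbol\psi\end{pmatrix}=\begin{pmatrix}1\\0\end{pmatrix}.
\]
At $z=0$ we have $\kappa=1$, $C=0$ and $M=\mathrm{Id}$, so the determinant is nonzero. Cramer's rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3k}]
Let $r=k$. We show that $F=\Psi(\zero)$ and the polynomials \eqref{eq:psi} solve the system. The congruences \eqref{eq:fe} for $1\le p\le k-1$ hold by Corollary~\ref{cor:fe}.

Call $I_0$, $I_k$ and $I_{2k}$ the \emph{aligned} slots. The unaligned slots are the lower and upper slots with labels $1,\dots,k-1$. Write $(i,i',i'')$ for the profile with these values on the three aligned slots, so that $(i,0,0)=u^{k,k-i}$ for $i\ge1$. Let $\phi_j^*$ be the total weight of the walks from $(j,0,0)$ to $\zero$ that either are empty or use an unaligned slot in their first column. By reflection, the same series is obtained from $(0,0,j)$.

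Cut a walk from $(i,0,0)$ to $\zero$ just before the first column that uses an unaligned slot, or at its end if there is no such column. An unaligned slot meets two adjacent aligned slots, and the profile must vanish on both. So the profile at the cut is $(j,0,0)$ or $(0,0,j)$ for some $j$, and these two coincide only when $j=0$. Before the cut the aligned slots evolve independently. As in Lemma~\ref{lem:H}, the possible initial parts have total weight $G_{ij}$. Hence
\[
\Psi\bigl((i,0,0)\bigr)=\sum_{j=0}^{k-1}G_{ij}\,\phi_j^*\qquad(0\le i\le k-1).
\]
This is \eqref{eq:3k}, provided that $\phi_j^*=\phi_j$ for all $j$.

Let $j\ge1$. The first column of a walk counted by $\phi^*_j$ uses exactly one slot, namely an upper slot with a label $p\in\{1,\dots,k-1\}$. The pair $(k,p)$ is proper, so Proposition~\ref{prop:pair} with $i=k-j$ gives $\phi_j^*=\phi_j$.

Let $j=0$. The empty walk contributes $1$. A frame containing an unaligned slot has at most two slots and does not contain $I_k$. So exactly one of the following holds for the first column of a nonempty walk: it uses an unaligned lower slot; it uses only an unaligned upper slot; or it uses $I_0$ and an unaligned upper slot. By Lemma~\ref{lem:start}, these three cases contribute
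\[
w\sum_{p=1}^{k-1}[y^{k-2}]\psi_p,\qquad wz\sum_{p=1}^{k-1}\bigl(\psi_p(1)+F\bigr),\qquad a\phi_1^*,
\]
respectively. Thus $\phi_0^*=\phi_0$.

Finally, the system has $(k-1)^2+k=k^2-k+1$ equations. At $x=0$ we have $\bar y=1$, $E=0$ and $G=\mathrm{Id}$. The equations then force, in turn, $\psi_1=\dots=\psi_{k-1}=0$, $\psi_k=0$ and $F=1$. The determinant of the system therefore has nonzero constant term, and the solution is unique.
\end{proof}

\end{document}
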